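# THE JADE TWO-JET RATE TO ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double logarithms in the JADE two-jet rate have been known since 1990 not to exponentiate. This paper determines how their sum behaves at large $x=(C_F\alpha_s/\pi)\ln^2y$, for the original JADE algorithm and its E0 and P variants, with all color factors included. Although $R_2=1-x+\ldots$ at one loop, the all-order exponent is only $-x/2$, the same as for the Durham algorithm. The first correction to the exponent is of order $\sqrt{x\ln x}$. For photon radiation, or equivalently for the $C_F^n$ terms in QCD, its coefficient is also found: $\ln R_2=-x/2-(2+o(1))\sqrt{x\ln x}$. The effect is produced by ladders of gluons with nearly equal transverse momenta, which the algorithm sweeps into the quark jets.

## 1. Introduction

A veto on radiation produces a Sudakov double logarithm. Perelstein's lectures [1] obtain it at first order for $e^+e^-\to\mu^+\mu^-$, and note that its QCD counterpart, the two-jet rate, depends strongly on the jet algorithm. When the logarithm is large, all orders are needed. For the Durham algorithm, the one-loop double logarithm simply exponentiates [2], and the rate is now known to next-to-next-to-leading logarithmic accuracy [3].

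The older JADE algorithm [4] has resisted this treatment. Brown and Stirling showed that exponentiation fails at second order [5]. Later work computed further coefficients [6] and explained why the standard resummation methods do not apply [7, 8]. To my knowledge, not even the leading term of $\ln R_2$ at large $x$ has been found. The aim of this paper is to derive that term and its first correction.

### 1.1. Definitions and Basics

The algorithm assigns to each pair of particles the distance
$$y_{ij}=2E_iE_j(1-\cos\theta_{ij})/Q^2,$$
where $Q$ is the collision energy. It merges the closest pair, and repeats until all distances exceed the resolution $y$. The original algorithm adds four-momenta. The E0 and P schemes then make the sum massless, by rescaling its three-momentum or its energy, respectively [9]. Everything below applies to all three.

We work in the *double-logarithmic approximation*, which sums the terms $(\alpha_sL^2)^n$, with $L=\ln(1/y)$. At this accuracy, radiation is an angular-ordered cascade with fixed coupling and no recoil [10]. Write the energy and emission angle of a gluon as $E=Qy^a$ and $\theta^2=y^u$, and define
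$$x=C_F\alpha_sL^2/\pi,\qquad r=C_A/C_F .$$
The cascade is as follows:

- The quark and antiquark are back to back and have $a=0$. Each emits a Poisson process of *primary* gluons, with density $x\,da\,du$ on $a,u>0$. A quark and its descendants form one *side* of the event.
- Each gluon $k$ emits in the same way, with density $rx\,da\,du$ on $a>a_k$, $u>u_k$.
- Emissions obey a transverse momentum cutoff $2a+u<\Lambda$, with $\Lambda>1$. All our bounds are uniform as $\Lambda\to\infty$.

Let $R_2(x)$ be the two-jet probability in the limit $L\to\infty$ at fixed $x$. We will prove three statements about it. First, for all $x$,
$$e^{-x}\le R_2\le e^{-x/2}. \tag{1}$$
The left side is the exponentiated one-loop result, and the right side is the Durham rate. Second, for any fixed $r\ge0$ and large $x$,
$$\boxed{\;\frac{\sqrt{x\ln x}}{400}\;\le\;-\ln R_2-\frac x2\;\le\;2\sqrt{x\ln x}+O(\sqrt x\,\ln\ln x).\;} \tag{2}$$
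Third, for $r=0$,
$$\boxed{\;\ln R_2=-\frac x2-\big(2+o(1)\big)\sqrt{x\ln x}.\;} \tag{3}$$

It is instructive to compare with the E scheme, whose distance is the true invariant mass. Jet masses only grow, so in that scheme a primary with $a+u<1$ can never join a quark jet, and $R_2\le e^{-x}$. By Eq. (2), discarding the cluster masses changes the *leading* exponent.

These results are asymptotic. I do not obtain $R_2(x)$ in closed form, or the exact coefficient of $\sqrt{x\ln x}$ for $r>0$. Nor should Eq. (3) be used at LEP, where $x$ is at most a few.

## 2. Clustering of Soft Gluons

### 2.1. Clustering Rules

The cascade contains finitely many partons, and their exponents are continuously distributed. Sums of powers of $y$ are therefore dominated by one term. We ignore coincidences of probability zero throughout.

The *core* of a cluster $C$ is its hardest parton. It fixes the side of $C$ and its energy exponent $a_C$. In a merger, the harder cluster *absorbs* the softer one. For any parton $j$, let $Q^2y^{\rho_j(C)}$ be the size of the squared momentum of $C$ transverse to the line of flight of $j$. When $j$ is a quark, we write $\kappa$ for $\rho_j$. A primary has $\kappa=2a+u$, and a descendant whose $a$ is larger by $s$ has $\kappa$ larger by $2s$.

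Merging energies are strongly ordered, so the E0 and P rescalings are factors $1+o(1)$. For a gluon $k\neq j$, the exponent $\rho_j(k)$ is $2a_k$ plus one of the $u$'s, so the contributions of different gluons cannot cancel. This gives the first rule.

**(R1)** $a_C=\min_{k\in C}a_k$ and $\rho_j(C)=\min_{k\in C}\rho_j(k)\ge 2a_C$.

Next, write $\theta_{CD}^2\sim y^{t(C,D)}$ and $y_{CD}\sim y^{d(C,D)}$, so that $d=a_C+a_D+t$. The algorithm merges the pair with the largest $d$, provided $d>1$. On the same side, $\theta_{CD}$ is at most of the order of the larger of the two angles to the line of $j$. It is of exactly that order if those angles have different exponents. Hence:

**(R2)** Let $\Delta=a_C-a_D>0$. If $C$ and $D$ are on the same side,
$$d(C,D)\ge\min\{\rho_j(C)-\Delta,\ \rho_j(D)+\Delta\}, \tag{4}$$
with equality when the two entries differ. On opposite sides, $d=a_C+a_D$.

Now let $c,c'$ be the cores of two clusters on the same side. Their directions obey
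$$\mathbf n_C-\mathbf n_D=(\mathbf n_C-\mathbf n_c)+(\mathbf n_c-\mathbf n_{c'})+(\mathbf n_{c'}-\mathbf n_D).$$
The nonzero terms have different exponents, so
$$t(C,D)=\min\{\rho_c(C)-2a_c,\ t(c,c'),\ \rho_{c'}(D)-2a_{c'}\}. \tag{5}$$
Only the energies of the two cores enter $d$ with odd coefficients, so there are no ties between pairs. Moreover, absorbing a cluster cannot increase any $d$. Successive mergers therefore have decreasing $d$, and we can use $d$ as a clock that runs down from infinity to 1.

**(R3)** At *time* $\tau$, meaning after all mergers with $d>\tau$, every pair has $d\le\tau$.

Say that $C$ *kicks* $D$ if it is absorbed by $D$ and $\rho_j(C)<\rho_j(D)$. The reference $j$ is a quark unless stated otherwise. We call $\Delta$ the *length* of the merger. From (R1) and (R2):

**(R4)** A kick occurs at a time $\tau\le\rho_j(C)-\Delta$, with equality on the same side. Thus, at time $\tau$, every cluster either has the $\rho_j$ of its core or has $\rho_j>\tau$.

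Finally, a core harder than a primary $p$ is not a descendant of $p$. Equation (5) then gives $t\le u_p$, and so $d<\kappa_p$.

**(R5)** Until time $\kappa_p$, a primary $p$ is the core of a cluster with $\kappa=\kappa_p$.

### 2.2. Elementary Bounds and an Example

The two quarks have $d=0$ and never merge. An event has two jets precisely when they absorb every gluon.

Suppose some primary has $\kappa<1$. The first absorption of a cluster with $\kappa<1$ by a quark would be a kick, which (R4) forbids. The region $2a+u<1$ has area $1/4$ on each side, so $R_2\le e^{-x/2}$.

Suppose instead that all primaries have $\kappa-a>1$, which has probability $e^{-x}$. Then all gluons have this property, and by (R1) so do all clusters. Each gluon cluster has $d>1$ with its quark, so the algorithm continues until two jets remain. This proves Eq. (1).

To see why the lower bound is not the answer, take a gluon with $(a,\kappa)=(0.4,1.3)$. Its $d$ with the quark is $0.9$, so by itself it forms a third jet. Add a second primary at $(0.25,1.35)$ on the same side. The gluons merge at time $1.15$, giving a cluster at $(0.25,1.3)$, which the quark absorbs at time $1.05$. The extra gluon has served as a stepping stone and *removed* a jet. A closely related two-gluon effect is discussed in Appendix F.2 of Ref. [7].

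### 2.3. Barriers

Chains of such mergers can carry transverse momentum over a wide range of energies. The following lemma limits how fast they cross a region whose own gluons have little transverse momentum.

**Barrier lemma.** Fix a parton $j$ and numbers $\beta,\tau_0,W$ with $1\le\tau_0-W<\tau_0$. Let $Z$ be a set of gluons on the side of $j$, all with $a\le\beta$ and $\rho_j\ge\tau_0$. A *$Z$-cluster* is one whose core is in $Z$. Call it *deep* if $a\le\beta-W$, and *marked* if $\rho_j<\tau_0$. Assume that, between times $\tau_0$ and $\tau_0-W$, anything that kicks a $Z$-cluster is either a $Z$-cluster or has $a>\beta$. Then, during this period:

(a) Among the deep clusters, only the softest can be marked.

(b) Suppose a deep cluster with $\rho_j=\sigma<\tau_0$ is absorbed by a $Z$-cluster at time $\tau$, and the result is absorbed by a $Z$-cluster at time $\tau'$. Then $\tau-\tau'\ge\tau_0-\sigma$.

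(c) At time $\tau_0-W$, every $Z$-cluster with $a<\beta-2W$ has $\rho_j>\tau_0-W/2$.

*Proof.* By (R4), every $Z$-cluster has $\rho_j\ge\tau$ at a time $\tau\le\tau_0$. It follows that a kick between $Z$-clusters cannot jump over a $Z$-cluster $B$ of intermediate energy. Indeed, if $C$ kicks at time $\tau=\rho_j(C)-\Delta$, both entries of Eq. (4) for the pair $(C,B)$ exceed $\tau$, contradicting (R3).

Let $D$ be marked, and let $k$ be the parton that determines $\rho_j(D)$. Then $k\notin Z$, and every absorption of the cluster containing $k$ was a kick of length less than $W$. When $k$ last passed from a non-$Z$-cluster into a $Z$-cluster, it landed at $a>\beta-W$. If a deep cluster softer than $D$ existed, its core would have been a core at all earlier times, and $k$ would have jumped over it. This proves (a).

In (b), both absorbers are unmarked, by (a). Let $\Delta'$ be the length of the second merger. At time $\tau$, apply (R3) and Eq. (4) to the clusters containing the two absorbing cores. The second entry exceeds $\tau$, so $\tau\ge\tau_0-\Delta'$. Since (R4) gives $\tau'\le\sigma-\Delta'$, statement (b) follows.

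If (c) failed, the corresponding parton $k$ would have $\rho_j(k)\le\tau_0-W/2$. Its kicks would have lengths below $W/2$ and times in $(\tau_0-W,\tau_0-W/2)$. After its last entry, it would first become deep at $a>\beta-3W/2$. It would then need at least two more kicks, contradicting (b). ∎

## 3. Gluon Ladders

We now construct two-jet events in which almost nothing beyond the Durham region $\kappa<1$ is vetoed. We first study the essential gluons alone, and then include the rest of the cascade.

### 3.1. A Bare Ladder

Choose an integer $N$ and a small $\delta>0$, and set
$$g=\frac{1+(N+1)\delta}{2N+1},\quad K=1+g,\quad M=\lceil g/\delta\rceil,\quad \epsilon=\frac{\delta}{8N},\quad \epsilon'=\frac{\delta}{8M}.$$
Assume $g\ge10\delta$, $M\le N$ and $K+100\delta<\Lambda$. Define $A_0=s_0=0$ and
$$A_i-A_{i-1}=g-\frac{i\delta}{N}\quad(1\le i\le N),\qquad s_l-s_{l-1}=2\delta-\frac{l\delta}{M}\quad(1\le l\le m).$$
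Here $m\le M$ is chosen so that $g-7\delta<s_m\le g-5\delta$. The definition of $g$ ensures $A_N+g=K/2$.

On each side, place one primary in each of the following windows:

| Type | Range of $a$ | Range of $\kappa$ |
|---|---|---|
| Head $i$, for $1\le i\le N$ | $A_i+[0,\epsilon]$ | $K+[0,\epsilon]$ |
| Follower $(i,l)$, for $0\le i\le N$, $1\le l\le m$ | $A_i+s_l+[0,\epsilon']$ | $K+[\epsilon',2\epsilon']$ |

We call these gluons *rungs*, and regard the quark as head 0. Its cluster may have any $\kappa\ge K$. Neighbors differ in $a$ by between $\delta/2$ and $8\delta$, and the softest rung has $K/2-7\delta<a<K/2-4\delta$. For all pairs on the same side, Eq. (4) reduces to $d=\kappa_C-\Delta$.

Follower $(i,l)$ and its harder neighbor have
$$d\in K-2\delta+8l\epsilon'+[0,3\epsilon'].$$
These intervals are disjoint and increase with $l$. A pair whose softer member is a head has $d<K-3\delta$, and a pair on opposite sides has $d<K-8\delta$. Each group of followers therefore collapses onto its head, one rung at a time, starting from the soft end. Every cluster stays in the window of its core.

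Next, head $i$ and head $i-1$ have
$$d\in 1+8i\epsilon+[-\epsilon,2\epsilon].$$
These intervals are also disjoint and increasing, and they lie above 1. Heads on opposite sides have $d\le1-g+2\epsilon<1$. So head $N$ is absorbed by head $N-1$, the result by head $N-2$, and so on down to the quark. The event has two jets.

### 3.2. Including the Rest of the Cascade

Impose two vetoes. There must be no other primary with $\kappa<K+100\delta$, and no rung may emit a gluon with $2a+u<K+100\delta$. All other radiation is unrestricted. We will show that it is absorbed by time $K+\delta$. Until then, (R5) guarantees that the rungs keep their values of $a$ and $\kappa$.

The main danger comes from collinear descendants of a rung $j$, whose $\kappa$ can be close to $K$. Apply the barrier lemma with
$$\tau_0=K+100\delta,\qquad W=16\delta,\qquad \beta=a_j+40\delta,$$
taking for $Z$ the descendants of $j$ with $a\le\beta$. The second veto gives $\rho_j\ge\tau_0$ on $Z$. A non-$Z$-cluster with $a_j<a\le\beta$ has its core outside the family of $j$. Its $d$ with any $Z$-cluster is at most $2\beta+u_j<\tau_0-W$, by Eq. (5), so the hypothesis holds.

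By (c), a $Z$-cluster with $a<a_j+8\delta$ at time $K+84\delta$ would have $\rho_j>K+92\delta$. By Eq. (4) and (R4), its $d$ with the cluster of $j$ would exceed $K+84\delta$. So no such cluster exists. At that time, every core other than a rung or a quark therefore has $\kappa\ge K+16\delta$, and by (R4) so does its cluster. Mergers among these clusters preserve the bound.

Suppose one of them, $B$, is still present at time $K+\delta$. If $a_B<10\delta$, its $d$ with the quark exceeds $K+\delta$. Otherwise, take the softest rung $j$ on its side with $\Delta=a_B-a_j>\delta$, so that $\kappa_j+\Delta>K+\delta$. If $\Delta\le9\delta$, then also $\kappa_B-\Delta>K+\delta$. If $\Delta>9\delta$, then $j$ is the softest rung of all, and $a_B\le\kappa_B/2$ gives
$$\kappa_B-\Delta\ge\kappa_B/2+a_j>K+\delta .$$
Each case contradicts (R3). Only the ladder remains, and it collapses as before.

### 3.3. Probability of a Ladder

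There are at most $4/\delta$ rungs, and the second veto covers an area of at most $(100\delta)^2/4$ for each. If $N_F\le4/\delta$ is the number of followers, Poisson statistics gives
$$\ln R_2\ge-\frac x2(K+100\delta)^2-10^4\,rx\delta+2N\ln(x\epsilon^2)+N_F\ln(x\epsilon'^2). \tag{6}$$
Take $\delta=x^{-1/2}$ and $N=\lfloor\frac12\sqrt{x/\ln x}\rfloor$. Then $g=\sqrt{\ln x/x}+O(\delta)$ and $M=O(\sqrt{\ln x})$. The first term is $-x/2-\sqrt{x\ln x}+O(\sqrt x)$. The third is $-4N\ln(8N)=-\sqrt{x\ln x}+O(\sqrt x)$. The other two are $O(\sqrt x\ln\ln x)$. This proves the right-hand inequality in Eq. (2).

Physically, the correction reflects a compromise. Steps of length $g$ need an empty band of thickness $g$, which costs $xg$ in the exponent. There are $1/g$ steps, and each needs both an energy and a transverse momentum to be tuned, which costs $\ln x$. The minimum of $xg+(\ln x)/g$ is $2\sqrt{x\ln x}$.

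## 4. General Two-Jet Events

It remains to show that other configurations cannot do much better. Throughout this section we condition on the absence of primaries with $\kappa<1$, which supplies the factor $e^{-x/2}$. Call $h=\kappa-1$ the *height* of a gluon, and set
$$\gamma=\sqrt{\ln x/x},\qquad\text{so that}\qquad x\gamma=\frac{\ln x}{\gamma}=\sqrt{x\ln x}.$$
A cluster with $a<1/2$ can only be absorbed on its own side.

### 4.1. The Bound in QCD

Consider a primary with $a\le3/8$ and height $G<\gamma$ in a two-jet event. Its cluster must travel to $a=0$ by successive absorptions. Each has length below $\gamma$: by (R2), either $1<\kappa_C-\Delta$ or $2\Delta=\kappa_C-\kappa_D$.

Let $0<\zeta\le\gamma$. Suppose the journey crosses an interval $[\beta-6\gamma,\beta]$ containing no primary with $h\le G+\zeta$. Let $Z$ consist of all gluons on this side with $a\in[\beta-5\gamma,\beta]$. They all have $h\ge G+\zeta$, since the primary ancestor either lies in the interval or is harder by more than $\gamma$.

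The barrier lemma thus applies with $\tau_0=1+G+\zeta$ and $W=G+\zeta\le2\gamma$. The traveling cluster lands in $(\beta-3\gamma,\beta-2\gamma]$ and is then absorbed twice more by $Z$-clusters. By (b), this takes a time of at least $\zeta$. The whole journey takes less than $\gamma$, so it crosses fewer than $\gamma/\zeta$ disjoint intervals of this kind.

Now work on one side. With probability $e^{-x\gamma/8}$, no primary has $a\in[1/4,3/8]$ and $h<\gamma$. Otherwise, divide $[0,1/4]$ into $b=\lfloor x^{1/4}\rfloor$ equal blocks, numbered from the soft end. Each holds $n=\lfloor1/(24\gamma b)\rfloor$ disjoint intervals of length $6\gamma$.

Let $G_i$ be the least height among primaries with $a\le3/8$ that are softer than block $i$. Then $\gamma>G_1\ge G_2\ge\dots>0$, so in at least $b/2$ blocks the running minimum falls by at most $2\gamma/b$. Apply the previous argument to the primary of height $G_i$, with $\zeta=2\gamma/n$. In each of these blocks, at least $n/2$ intervals must contain a primary with
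$$G_i-2\gamma/b\le h\le G_i+2\gamma/n .$$
The value $G_i$ depends only on softer primaries. Given those, the intervals meet this condition independently, each with probability at most $p=12x\gamma^2(1/b+1/n)=x^{-1/4+o(1)}$. Therefore
$$e^{x/2}R_2\le e^{-x\gamma/8}+2^b\big(2^np^{n/2}\big)^{b/2}=\exp\Big[-\Big(\frac1{384}+o(1)\Big)\sqrt{x\ln x}\Big].$$
This completes the proof of Eq. (2).

### 4.2. The Exact Coefficient in QED

For $r=0$, all emissions are primary, and Eq. (4) for $\kappa$ is an equality. (We continue to call the emissions gluons.) We can then show that both tunings of Section 3.3 are necessary. Fix an integer $J\ge4$ and a small $\nu>0$ with $2/\nu$ an integer, and set
$$w=x^{-1/2},\qquad H=w\ln^3x,\qquad \eta=\gamma^2\ln x,\qquad a_*=\tfrac12-\nu .$$

#### 4.2.1. Which Gluons Survive

We first limit the supply of stepping stones. Divide the range $a<1/2-\nu/2$ on each side into *cells* $[\alpha,\alpha+w)$. A *trap* for a cell, at level $\tau_0$, consists of two conditions in the $(a,\kappa)$ plane:

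- The box $[\alpha,\alpha+13w]\times[\tau_0-6w,\tau_0]$ is empty.
- The box $(\alpha-2w,\alpha-w)\times(\tau_0-7w,\tau_0-6w)$ contains a gluon $p$.

Its probability is $e^{-78}(1-e^{-1})$, independent of $x$.

Given a trap, let $Z$ be the gluons with $a\in[\alpha,\alpha+13w]$ and $\kappa\ge\tau_0$. The other cores in this energy range have $\kappa<\tau_0-6w$, and their clusters cannot kick before time $\tau_0-6w$. So the barrier lemma applies with $W=6w$. A $Z$-cluster in the cell at time $\tau_0-6w$ would have $\kappa>\tau_0-3w$. By (R5) and Eq. (4), its $d$ with the cluster of $p$ would exceed $\tau_0-6w$. Hence none survives.

Call a cell *good* if it has a trap lying between heights $3\gamma$ and $H$, and contains at most $3\ln^3x$ gluons with $h\le H$. From time $1+3\gamma$ on, these gluons are the only possible cores in a good cell.

There is room for of order $\ln^3x$ disjoint traps, and the mean number of gluons with $h\le H$ is $\ln^3x$. Apart from the first two cells, which we count as bad, a cell is therefore bad with probability at most $e^{-c\ln^3x}$, for some $c>0$. Cells at least 20 apart are independent. A union bound shows that more than $\sqrt x/\ln x$ cells are bad with probability at most $e^{-c'\sqrt x\ln^2x}$, with $c'>0$. This is negligible, and we exclude it.

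#### 4.2.2. The Path to the Quark

In a two-jet event, follow a gluon with $a\le a_*$ and $h<g$, where $\nu\gamma\le g\le2\gamma$. At step $n$ its cluster, which has $\kappa=\sigma_n$, is absorbed at time $\tau_n$ by a cluster $D_n$. Let $c_n$ be the core of $D_n$, let $a_n$ be its energy exponent, and let $\Delta_n=a_{n-1}-a_n$. Then
$$\tau_n=\min\{\sigma_n-\Delta_n,\ \kappa(D_n)+\Delta_n\},\qquad \kappa(D_n)\ge\sigma_{n+1}. \tag{7}$$
Both $\sigma_n$ and $\tau_n$ are non-increasing and lie in $(1,1+g)$, so $\Delta_n<g$.

Call a step *calm* if $\sigma_n-\sigma_{n+1}\le\eta$ and $\tau_n-\tau_{n+1}\le\eta$. At most $4\gamma/\eta$ steps are not calm. For a calm step, Eq. (7) gives $0\le\sigma_n-\tau_n-\Delta_n\le\eta$. Two consecutive calm steps thus obey
$$|\Delta_{n+1}-\Delta_n|\le2\eta. \tag{8}$$

Cut the path into segments of $J$ steps, discarding the last. Call a segment *regular* if each step is calm, is longer than $2\eta$, and lands in a good cell whose softer neighbor is also good. The other segments cover a total length $o(1)$ in $a$:

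- Those with a step that is not calm cover $O(\gamma^2/\eta)=O(1/\ln x)$.
- Those failing because of a bad cell cover $O(\gamma\sqrt x/\ln x)=O(1/\sqrt{\ln x})$.
- The rest have steps of length $O(\eta)$, by Eq. (8), and only $O(\sqrt x\ln^3x)$ cores to land on.

An interval of length $\ell$ crossed by the path therefore contains at least $(\ell-o(1))/(Jg)$ regular segments.

Number the steps of a regular segment $1,\dots,J$. For $n<J$, apply (R3) at time $\tau_n$ to $D_n$ and the cluster of $c_{n+1}$. The latter has $\kappa\ge\sigma_n-2\eta$, so the second entry in Eq. (4) exceeds $\tau_n$. Hence $\kappa(D_n)\le\tau_n+\Delta_{n+1}$. Together with Eq. (7), this gives
$$|\kappa(D_n)-\sigma_n|\le\eta. \tag{9}$$

Let $k_n$ be the gluon that determines $\kappa(D_n)$. For $2\le n<J$, we claim that its energy exponent is at most $a_{n-1}+2w$. If not, one of its kicks jumped over the cluster of $c_{n-1}$, which had $\kappa\ge\sigma_n$. By (R3) and Eq. (4), such a jump requires a time greater than $\sigma_n$. By Eq. (9) and (R4), that kick and all its earlier ones were shorter than $\eta$. So $k_n$ landed on at least $w/\eta-1$ cores while crossing the good cell next to that of $c_{n-1}$. Since $w/\eta=\sqrt x/\ln^2x$, there are not enough cores, and the claim follows.

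#### 4.2.3. Counting the Configurations

Each regular segment thus supplies gluons $c_1,\dots,c_J$ and $k_2,\dots,k_{J-1}$, all distinct except that $k_n$ may equal $c_n$. They have the following properties:

- All have $h\le H$, and their $a$'s lie in an interval of length $3J\gamma$.
- The $J-2$ second differences of the $a(c_n)$ are at most $2\eta$ in magnitude.
- The $J-3$ differences of successive $\kappa(k_n)$ are at most $3\eta$ in magnitude.

Call any such set a *comb*. The $D_n$ are disjoint, so different segments of a path give disjoint combs.

The expected number $\mu$ of combs is an integral over the Poisson density. The first gluon contributes $xH=x^{1/2+o(1)}$, and each further one contributes $O(x\gamma H)=x^{o(1)}$. Each of the $2J-5$ constraints confines a different coordinate to a range $O(\eta)$, at a cost of $x^{-1/2+o(1)}$. Hence
$$\mu\le x^{3-J+o(1)}.$$
For a Poisson process, the expected number of ordered $q$-tuples of disjoint combs is $\mu^q$. This also bounds the probability of finding $q$ disjoint combs.

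Finally, set $g_i=i\nu\gamma$ for $0\le i\le I=2/\nu$. On each side, let $\alpha_i$ be the largest $a\le a_*$ of a gluon with $h<g_i$, or zero if there is none. Put $\alpha_{I+1}=a_*$. The interval $(\alpha_{i-1},\alpha_i)$, of length $\ell_i$, contains no gluon below height $g_{i-1}$. For $i\le I$, it is also crossed by the gluon at $\alpha_i$, so it contains at least $(\ell_i-o(1))/(Jg_i)$ disjoint combs.

Round the endpoints inward to cell boundaries. There are only polynomially many choices in $x$. For each choice, the requirements concern disjoint regions of the $(a,\kappa)$ plane, so their probabilities multiply. Up to a total error $o(x\gamma)$, interval $i\le I$ costs, per unit length,
$$xg_{i-1}+\Big(1-\frac3J\Big)\frac{\ln x}{g_i}\ \ge\ \Big(2-\frac6J-\nu\Big)x\gamma$$
in the exponent. Here we used $xg+(\ln x)/g\ge2x\gamma$. The last interval costs $xg_I=2x\gamma$ per unit length. The total length on the two sides is $1-2\nu$, so
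$$\ln R_2\le-\frac x2-\Big[(1-2\nu)\Big(2-\frac6J-\nu\Big)-o(1)\Big]\sqrt{x\ln x}.$$
Since $J$ and $\nu$ are arbitrary, this bound and Section 3.3 prove Eq. (3).

## 5. Including the Running Coupling

One-loop running multiplies each emission density by $[1-\lambda(2a+u)]^{-1}$, where $\lambda=b_0\alpha_s(Q)L$ and $b_0=(11C_A-2n_f)/(12\pi)$. Keep the rules of Section 2.1, and let $x\to\infty$ at fixed $\lambda<1/\Lambda$.

The region $\kappa<1$ must still be empty, which gives an upper bound on $R_2$. For a lower bound, take a ladder with fixed $N$ and $g=10\delta$. Its two vetoes add only $O(x/N)$ to the exponent, and the factors from the windows exceed one at large $x$. Sending $N\to\infty$ afterwards gives
$$\ln R_2\sim-x\int_0^1\frac{\kappa\,d\kappa}{1-\lambda\kappa}=\frac{C_FL}{\pi b_0}\left[1+\frac{\ln(1-\lambda)}{\lambda}\right]. \tag{10}$$
This is the Durham leading-logarithmic exponent. Unlike Eqs. (1)–(3), it takes the strongly ordered rules as an assumption, since they were derived at fixed $x$.

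## 6. Further Reading

The cascade is derived in the book by Dokshitzer *et al.* [10]. Representing emissions as points in a logarithmic plane goes back to the Lund group [11], and the limit at fixed $\alpha_sL^2$ is the one used to test parton showers [12].

The closest earlier works are those of Brown and Stirling [5] and of Banfi, Salam and Zanderighi [7]. The latter show, using a few emissions, that the E0 scheme violates recursive infrared and collinear safety, the condition behind their general resummation formula. Equations (2) and (3) show what such effects add up to at all orders. Leder [6] computed the lowest-order double-logarithmic coefficients for up to six jets, and Walsh and Zuberi [8] describe the obstruction in effective field theory. Recently, Kim [13] resummed a JADE jet observable by changing the algorithm to merge in angular order, which avoids the effects studied here.
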